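\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\op{\operatorname}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cv}[Thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Annihilators of Abstract Modules]{Annihilators of Abstract Modules of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite field, ${\bf G}$ an isotropic, simply connected, absolutely almost simple $K$-group, and $G={\bf G}(K)^+$. Let $\Bbbk$ be any field; if both fields have characteristic $2$, assume that $K$ is perfect. We show that on an arbitrary $\Bbbk G$-module, either elements of $G$ that are distinct modulo the center act as linearly independent operators, or unipotent radicals act nilpotently. Hence the group algebra of the simple group $G/Z(G)$ has exactly three ideals if and only if $\op{char}\Bbbk\ne\op{char}K$. For split ${\bf G}$ we also determine the prime ideals in equal characteristic. This gives an analogue of Duflo's theorem: every irreducible module of a connected reductive group over $\bar{\mathbb F}_p$, with algebraically closed coefficients, has the same annihilator as one with a Borel-stable line. In contrast, the irreducible modules in defining characteristic admit no measurable classification up to isomorphism. As a byproduct, we obtain a uniform linear independence theorem for finite Chevalley groups.
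\end{abstract}

\maketitle

\section*{Introduction}

A basic question about a reductive algebraic group is to describe its irreducible representations as an abstract group. The finite-dimensional ones were found by Borel and Tits \cite{BT2}. For an isotropic simple group over an infinite field, they are tensor products of rational modules twisted by field embeddings.

The infinite-dimensional ones have been studied one family at a time. For groups over $\bar{\mathbb F}_p$, Xi \cite{Xi} constructed examples as direct limits, and Chen and Dong \cite{CD} decomposed the modules induced from characters of a Borel subgroup in cross characteristic. Putman and Snowden \cite{PS} proved that the Steinberg module is irreducible over every infinite field. In defining characteristic, Chen \cite{C} classified the irreducible modules of a reductive group over $\bar{\mathbb F}_p$ that contain a Borel-stable line. There is one such module $\mathbb L(\theta)$ for each character $\theta$ of the Borel subgroup. More recently, Dong \cite{D} classified the irreducible modules of $SL_2(\bar{\mathbb F}_p)$ with a torus-stable line in characteristic other than $2$ and $p$. These results do not apply to an arbitrary irreducible module, even for $SL_2$.

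For semisimple Lie algebras, this difficulty is met by classifying annihilators instead of modules. Duflo \cite{Du} proved that every primitive ideal is the annihilator of an irreducible highest weight module. The ideals of group algebras of simple groups are also an old subject. Kaplansky asked when the augmentation ideal is the only nonzero proper ideal, and algebraically closed groups and universal groups were shown to be examples in \cite{BHPS}. For locally finite groups and coefficients of characteristic zero, the question was settled in a program begun by Zalesski\u{\i} (cf. \cite{Z}, \cite{LP}), which covers the groups of Lie type over infinite locally finite fields. For these groups, Hartley and Zalesski\u{\i} \cite{HZ} also showed that nontrivial permutation modules are faithful over the group algebra in every characteristic. We know of no earlier description of the primitive ideals in defining characteristic.

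Let $K$ be an infinite field and $\Bbbk$ any field. Let ${\bf G}$ be an isotropic, simply connected, absolutely almost simple $K$-group. Write $G={\bf G}(K)^+$, let $Z$ be its center, and let $U$ be the unipotent radical of a minimal parabolic subgroup. If both fields have characteristic $2$, assume that $K$ is perfect. In this paper we prove the following.
\begin{enumerate}
\item If some elements of $G$ in distinct cosets of $Z$ act on a $\Bbbk G$-module as linearly dependent operators, then the module is killed by a power of the augmentation ideal of $\Bbbk U$ (Theorem \ref{main}).
\item The augmentation ideal is the only nonzero proper ideal of $\Bbbk[G/Z]$ if and only if $\op{char}\Bbbk\ne\op{char}K$ (Corollary \ref{kaplansky}). This answers Kaplansky's question for all these groups, and needs no assumption in characteristic $2$.
\item Let ${\bf G}$ be split and $\Bbbk$ algebraically closed. Then every prime ideal of $\Bbbk G$ is either generated by a maximal ideal of $\Bbbk Z$, or is the annihilator of a twisted tensor product over an extension of $\Bbbk$ (Theorem \ref{primes}).
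\item For a connected reductive group over $\bar{\mathbb F}_p$ and algebraically closed $\Bbbk$, every prime ideal of the group algebra is the annihilator of an irreducible module with a Borel-stable line (Theorem \ref{duflo}).
\end{enumerate}
So, in the setting of \cite{C}, {\bf the modules $\mathbb L(\theta)$ exhaust all irreducible modules up to annihilator}. We also show that isomorphism classes of irreducible modules cannot be separated by any Borel measurable real invariant (Theorem \ref{wild}).

The main step is to turn an arbitrary linear relation into one supported on $U$. For this we let a nilpotent group of polynomial curves in $U\times U$ act on $G$, and count dimensions with a random sampling argument that Katz and Trevisan \cite{KT} used for locally decodable codes.

Section 1 fixes notation and Section 2 collects five elementary lemmas. The main theorem is proved in Section 3. Section 4 treats prime ideals. Section 5 contains the applications to groups over $\bar{\mathbb F}_p$ and to finite groups.

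\section{Isotropic Groups and Group Algebras}

\subsection{Isotropic groups}
We refer to \cite{Bo}, \cite{BT1} and \cite{St} for structure theory. Let $K$ and ${\bf G}$ be as above, and let ${\bf S}$ be a maximal split torus. Let ${\bf P}={\bf L}\ltimes{\bf U}$ be a minimal parabolic $K$-subgroup with ${\bf L}=Z_{\bf G}({\bf S})$, and let ${\bf U}^-$ be opposite to ${\bf U}$. Put $U={\bf U}(K)$ and $U^-={\bf U}^-(K)$. Then $G={\bf G}(K)^+$ is generated by $U$ and $U^-$, and $G={\bf G}(K)$ if ${\bf G}$ is split. The groups $G$, $U$ and ${\bf L}\cap G$ are Zariski dense in ${\bf G}$, ${\bf U}$ and ${\bf L}$. The center $Z$ of $G$ is finite, and it contains every proper normal subgroup of $G$ by a theorem of Tits \cite{T1}.

For a relative root $a$, let $U_a$ be the group of $K$-points of its root subgroup. It contains $U_{2a}$ as a central subgroup, where $U_{2a}=1$ if $2a$ is not a root. The quotient $U_a/U_{2a}$ is a nonzero finite-dimensional $K$-vector space, on which ${\bf L}$ acts linearly and ${\bf S}$ acts through $a$. List the positive roots $a_1,a_2,\dots$ by decreasing height. Each product $U_{a_1}\cdots U_{a_i}$ is a normal subgroup of $U$, and the last one is $U$. The highest root group $X=U_{a_1}$ is central in $U$.

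By \cite[Th\'eor\`eme 7.2]{BT1}, every line of $X$ is a root group of a split semisimple $K$-subgroup with maximal torus ${\bf S}$, whose roots are the non-multipliable relative roots. We call the root groups of these split subgroups \emph{root lines}. If ${\bf G}$ is split, they are just the root groups of $G$. Root lines lie in $G$. Therefore the corresponding coroots map $K^*$ into $G$, and every element of the relative Weyl group $W$ has a representative in $G$.

Let $\lambda$ be the sum of the positive coroots of such a subgroup. For $u\in U$ and $t\in K^*$, write
$$u^{(t)}=\lambda(t)u\lambda(t)^{-1}.$$
Since $\lambda$ has positive weights on $\op{Lie}{\bf U}$, the map $t\mapsto u^{(t)}$ extends to a morphism $\mathbb A^1\to{\bf U}$ with $u^{(0)}=1$. Let $\dot w_0\in G$ represent the longest element of $W$. Multiplication identifies ${\bf U}\times\dot w_0{\bf L}\times{\bf U}$ with an open subvariety $\Omega$ of ${\bf G}$. Since $w_0\lambda=-\lambda$, we have
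\begin{equation}\label{scale}
\lambda(t)\,umv\,\lambda(t)=u^{(t)}\,m\,v^{(1/t)}\qquad(u,v\in U,\ m\in\dot w_0{\bf L},\ t\in K^*).
\end{equation}

\subsection{Modules and augmentation ideals}
Ideals are two-sided unless stated otherwise, and ``almost all'' means all but finitely many. For a group $H$, let $\omega(H)$ be the augmentation ideal of $\Bbbk H$. We say that $H$ acts \emph{nilpotently} on a module $V$ if $\omega(H)^nV=0$ for some $n$. We use two standard facts.

\smallskip
\noindent(A1) If $H_2$ normalizes $H_1$ and both act nilpotently on $V$, then so does $H_1H_2$. (Filter $V$ by the submodules $\omega(H_1)^iV$.)

\noindent(A2) If $H$ is abelian, then $h_1\otimes\cdots\otimes h_j\mapsto\prod_i(h_i-1)$ defines a surjection $(\Bbbk\otimes_{\mathbb Z}H)^{\otimes j}\to\omega(H)^j/\omega(H)^{j+1}$.

\smallskip
We call a $\Bbbk G$-module \emph{independent} if elements of $G$ in distinct cosets of $Z$ always act as linearly independent operators, and \emph{dependent} otherwise. If $U$ acts nilpotently on $V$, then $V$ is dependent. Indeed, $X$ is infinite, so for each $n$ there are $x_1,\dots,x_n\in X$ whose $2^n$ subproducts are distinct. Then $\prod_i(x_i-1)$ is a nonzero element of $\omega(U)^n$, and $X\cap Z=1$.

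We need the following two known results.

\begin{Thm}[{\cite[Theorem B]{PS}}]\label{PS}
Let $J$ be a left ideal of $\Bbbk U$ that is stable under conjugation by $\lambda(K^*)$. If $J\not\subset\omega(U)$, then $J=\Bbbk U$.
\end{Thm}

\begin{Thm}[{\cite[10.3 and 10.4]{BT2}}]\label{BT}
Let ${\bf G}$ be split and let $\mathbb E$ be an algebraically closed field. Every finite-dimensional irreducible $\mathbb EG$-module is a twisted tensor product
$L(\nu_1)^{\sigma_1}\otimes\cdots\otimes L(\nu_l)^{\sigma_l}$ with $l\ge0$. Here the $L(\nu_i)$ are irreducible rational modules over $\mathbb E$, and the $\sigma_i:K\to\mathbb E$ are field embeddings.
\end{Thm}

\section{Elementary Observations}

The lemmas of this section do not involve ${\bf G}$. The first is the sampling argument of \cite{KT}, in the form we need.

\begin{Lem}\label{sample}
For $n\ge1$ and $0<\epsilon<1$ there is an integer $k$ with the following property. Let $E_1,\dots,E_k$ be pairwise disjoint subsets of a group, each of size at most $n$. Let $\mathcal F$ be a finite subset with $|\mathcal F(E_1\cup\dots\cup E_k)|\le2|\mathcal F|$. Then there is a subset $\Sigma$ of the group with $|\Sigma|\le\epsilon|\mathcal F|$, such that every $y\in\mathcal F\setminus\Sigma$ satisfies $yE_l\subset\Sigma$ for some $l$.
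\end{Lem}

\begin{proof}
Put $\tau=\epsilon/4$ and choose $k$ with $(1-\tau^n)^k\le\epsilon/2$. Form a random set $\Sigma_0$ by taking each element of $\mathcal F(E_1\cup\dots\cup E_k)$ independently with probability $\tau$. For $y\in\mathcal F$ the sets $yE_l$ are disjoint, so the probability that none of them lies in $\Sigma_0$ is at most $\epsilon/2$. Let $\Sigma$ consist of $\Sigma_0$ and all such $y$. Its expected size is at most $\epsilon|\mathcal F|$.
\end{proof}

The second is the classical differencing argument for linear functional equations (cf. \cite{Sz}).

\begin{Lem}\label{diff}
Let $Q$ and $Y$ be abelian groups, with $Q$ infinite, and let $\phi_0,\dots,\phi_n:Q\to Y$ be homomorphisms. Let $m_0,\dots,m_n$ be elements of a $\Bbbk Y$-module such that $\sum_i\phi_i(t)m_i=0$ for almost all $t\in Q$. Then
$$\omega(Y_1)\cdots\omega(Y_n)m_0=0,$$
where $Y_i$ is the image of $\phi_0\phi_i^{-1}$.
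\end{Lem}

\begin{proof}
The case $n=0$ is clear. Let $h\in Q$. Evaluate the relation at $t+h$, multiply by $\phi_n(h)^{-1}$, and subtract the relation at $t$. For almost all $t$ this gives
$$\sum_{i<n}\phi_i(t)\bigl(\phi_i(h)\phi_n(h)^{-1}-1\bigr)m_i=0.$$
The result follows by induction on $n$.
\end{proof}

Invariant ideals as in the next lemma were studied in \cite{BE} and \cite{PZ}. The proof below follows the induction scheme of Bergelson \cite{Be}, and works for every $\Bbbk$.

\begin{Lem}\label{lines}
Assume that $\op{char}K\ne2$ or that $K$ is perfect. Let $Y\ne0$ be a $K$-vector space. Let $J\ne0$ be an ideal of $\Bbbk Y$ that is stable under the automorphisms $y\mapsto t^2y$ $(t\in K^*)$. Then $J\supset\omega(Y_1)\cdots\omega(Y_n)$ for some lines $Y_1,\dots,Y_n$ of $Y$.
\end{Lem}

\begin{proof}
Write $[y]$ for the basis element of $\Bbbk Y$ given by $y$. Consider relations
\begin{equation}\label{quad}
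\sum_{i\in\mathcal I}c_i[t^2x_i+ty_i+z_i]\in J\qquad\text{for almost all }t\in K,
\end{equation}
where $\mathcal I$ is finite and nonempty, $c_i\in\Bbbk^*$, and the pairs $(x_i,y_i)$ are distinct. Any nonzero element of $J$ gives such a relation with $y_i=z_i=0$. It suffices to find one in which all $x_i$ are zero. For then Lemma \ref{diff} applies in $\Bbbk Y/J$, with $\phi_i(t)=[ty_i]$ and the units $m_i=c_i[z_i]$. If $K$ is perfect of characteristic $2$, we obtain such a relation by substituting $\sqrt t$ for $t$.

Let $\op{char}K\ne2$, and choose a relation (\ref{quad}) in which the $x_i$ take the fewest values. After multiplying by $[-t^2x_{i}]$ for one index $i$, we may assume that $\mathcal I_0=\{j\mid x_j=0\}$ is nonempty. Suppose that $\mathcal I_0\ne\mathcal I$. For each $j\in\mathcal I_0$, choose $h_j\in K$ and apply the operator
$$f(t)\longmapsto f(t+h_j)-[h_jy_j]f(t)$$
to the left side of (\ref{quad}). These operators commute, and the $j$-th one kills the $j$-th term. The term indexed by $i\notin\mathcal I_0$ becomes
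$$\sum_{R\subset\mathcal I_0}\pm c_i\bigl[t^2x_i+t(y_i+2h_Rx_i)+z_{i,R}\bigr],\qquad h_R=\sum_{j\in R}h_j,$$
with $z_{i,R}$ independent of $t$. Since $2x_i\ne0$ and $K$ is infinite, the $h_j$ can be chosen so that all pairs $(x_i,y_i+2h_Rx_i)$ are distinct. The new relation has fewer values of $x_i$, a contradiction.
\end{proof}

The next lemma combines several inclusions of this kind. It is an algebraic counterpart of the concatenation principle of Tao and Ziegler \cite{TZ}.

\begin{Lem}\label{concat}
Let $Y$ be a group, $D$ a subgroup, and $J$ an ideal of $\Bbbk Y$. Let $Y_{ij}$ $(1\le i\le k,\ 1\le j\le n)$ be normal subgroups of $Y$ such that

\noindent$(\op{i})$ $\omega(Y_{i1})\cdots\omega(Y_{in})\subset J$ for every $i$;

\noindent$(\op{ii})$ $D\subset Y_{1j_1}\cdots Y_{kj_k}$ for all $j_1,\dots,j_k$.

\noindent Then $J$ contains a power of $\omega(D)$.
\end{Lem}

\begin{proof}
The ideals $\mathfrak a_{ij}=\Bbbk Y\omega(Y_{ij})$ satisfy $\mathfrak a_{i1}\cdots\mathfrak a_{in}\subset J$. We claim that
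$$\omega(D)^{n^{k-l}}\subset J+\mathfrak a_{1j_1}+\dots+\mathfrak a_{lj_l}$$
for all $0\le l\le k$ and all $j_1,\dots,j_l$. For $l=k$ this follows from (ii). To pass from $l$ to $l-1$, multiply the inclusions for $j_l=1,\dots,n$. The case $l=0$ is the lemma.
\end{proof}

The last lemma is due to Roseblade and Smith \cite{RS}. We include the short proof.

\begin{Lem}\label{central}
If $N$ is a nilpotent group, then every nonzero ideal of $\Bbbk N$ contains a nonzero central element.
\end{Lem}

\begin{proof}
Let $1=N_0\subset N_1\subset\cdots$ be the upper central series. We show by induction that every nonzero ideal $J$ of $\Bbbk N_i$ stable under conjugation by $N$ has a nonzero $N$-fixed element. This is clear for $i=0$. For $i>0$, choose a smallest set of cosets of $N_{i-1}$ that supports a nonzero element of $J$. After translation, it contains $N_{i-1}$. Let $J'$ consist of the elements of $J$ supported on these cosets. It is stable under $N$, since $N_i/N_{i-1}$ is central. The projection $J'\to\Bbbk N_{i-1}$ is $N$-equivariant, and injective by minimality. Its image is a nonzero $N$-stable ideal, to which the induction hypothesis applies.
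\end{proof}

\section{Modules with a Linear Relation}

In this section we show that $U$ acts nilpotently on every dependent module. Until Theorem \ref{main}, fix a dependent module $V\ne0$. Let $\rho:\Bbbk G\to\op{End}V$ be the action and let $I$ be its kernel.

\begin{Lem}\label{span}
For every nonempty Zariski open subset $\mathcal O$ of ${\bf G}$, the algebra $\rho(\Bbbk G)$ is spanned by $\rho(\mathcal O\cap G)$.
\end{Lem}

\begin{proof}
Work first over $\bar K$. Let ${\bf Y}\subset{\bf G}$ be nonempty, closed and irreducible, and let $\mathcal C$ be a noncentral conjugacy class. If $\dim\overline{{\bf Y}\mathcal C}=\dim{\bf Y}$, then ${\bf Y}c={\bf Y}c'$ for all $c,c'\in\mathcal C$. The closed subgroup generated by $\mathcal C\mathcal C^{-1}$ is infinite and normal, so it is ${\bf G}$, and hence ${\bf Y}={\bf G}$. It follows that any product of $d=\dim{\bf G}$ noncentral classes is dense.

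Since $V$ is dependent, we have $1=\sum_{i=1}^nc_i\rho(g_i)$ with $g_i\in G\setminus Z$. By the previous paragraph and the density of $G$, there are $x_1,\dots,x_d\in G$ such that all $n^d$ products
$(x_1g_{i_1}x_1^{-1})\cdots(x_dg_{i_d}x_d^{-1})$
lie in $\mathcal O$. Expanding
$$1=\prod_{l=1}^d\Bigl(\sum_ic_i\rho(x_lg_ix_l^{-1})\Bigr)$$
shows that $1$ is in the span of $\rho(\mathcal O\cap G)$. To get $\rho(g)$, apply this to $g^{-1}\mathcal O$.
\end{proof}

The following proposition is the heart of the paper.

\begin{Prop}\label{meetU}
We have $I\cap\Bbbk U\ne0$.
\end{Prop}

\begin{proof}
Let $\mathcal U$ be the group of $K$-morphisms $\xi:\mathbb A^1\to{\bf U}$ with $\xi(0)=1$, under pointwise multiplication. The group $\mathcal N=\mathcal U\times\mathcal U$ is nilpotent. For each $t\in K^*$, it acts on the set $G$ by
$$(\xi,\zeta)*_tg=\xi(t)\,g\,\zeta(t^{-1})^{-1}.$$
These actions preserve linear relations among the operators $\rho(g)$. The proof has three steps.

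\smallskip
\noindent{\bf Step 1}: {\it If $y\ne y'$ in $\mathcal N$, then $y*_t1\ne y'*_t1$ for almost all $t$.}

We may assume that $y'=1$ and $y=(\xi,\zeta)$. If $\xi(t)=\zeta(t^{-1})$ for infinitely many $t$, then $\xi$ and $\zeta$ glue to a morphism $\mathbb P^1\to{\bf U}$. It is constant because ${\bf U}$ is affine, so $\xi=\zeta=1$.

\smallskip
\noindent{\bf Step 2}: {\it Let $g\in\Omega\cap G$. There are $g_1,\dots,g_n\in G$, scalars $c_1,\dots,c_n$, and pairwise disjoint sets $E_l=\{y_{l1},\dots,y_{ln}\}\subset\mathcal N$ $(l=1,2,\dots)$ such that}
\begin{equation}\label{repair}
\rho(g)=\sum_{j=1}^nc_j\,\rho(y_{lj}*_tg_j)\qquad\text{for all }l\text{ and all }t\in K^*.
\end{equation}

Write $g=umv$ with $u,v\in U$ and $m\in\dot w_0{\bf L}\cap G$. The points of $\Omega$ whose first coordinate is not $1$ form a nonempty open set. So Lemma \ref{span} gives
$$\rho(m)=\sum_{j=1}^nc_j\rho(u_jm_jv_j),\qquad u_j,v_j\in U,\quad m_j\in\dot w_0{\bf L}\cap G,\quad u_j\ne1.$$
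Let $s,t\in K^*$ and multiply on both sides by $\rho(\lambda(st))$. By (\ref{scale}), the left side does not change, and we get
$$\rho(m)=\sum_jc_j\rho\bigl(u_j^{(st)}m_jv_j^{(1/(st))}\bigr).$$
Put $g_j=um_jv$, and define $\xi_{s,j},\zeta_{s,j}\in\mathcal U$ by
$$\xi_{s,j}(t)=u\,u_j^{(st)}u^{-1},\qquad\zeta_{s,j}(t)=v^{-1}(v_j^{-1})^{(t/s)}v.$$
Then $\rho(g)=\sum_jc_j\rho((\xi_{s,j},\zeta_{s,j})*_tg_j)$. Since $u_j\ne1$, the morphism $s\mapsto u_j^{(s)}$ is not constant, so its fibers are finite. We can therefore choose $s_1,s_2,\dots$ successively so that the sets $\{u_1^{(s_l)},\dots,u_n^{(s_l)}\}$ are pairwise disjoint. Take $y_{lj}=(\xi_{s_l,j},\zeta_{s_l,j})$.

\smallskip
\noindent{\bf Step 3}: {\it Counting dimensions.}

By Lemma \ref{span}, there is a finite set $\Gamma\subset\Omega\cap G$ such that $1$ is in the span of $\rho(\Gamma)$. Apply Step 2 to each $g\in\Gamma$, and now let $n$ be an upper bound for the numbers of terms. Let $k$ be given by Lemma \ref{sample} for this $n$ and for
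$$\epsilon=\frac1{2(n+1)|\Gamma|}.$$
Let $E$ be the union of the sets $E_1,\dots,E_k$ attached to all $g\in\Gamma$. The group generated by $E$ is finitely generated and nilpotent, so it has polynomial growth. Hence some ball $\mathcal F$ in it satisfies $|\mathcal FE|\le2|\mathcal F|$. For each $g\in\Gamma$, Lemma \ref{sample} gives a set $\Sigma_g\subset\mathcal N$ of size at most $\epsilon|\mathcal F|$.

Fix $t\in K^*$, and let $g\in\Gamma$ and $y\in\mathcal F$. Then $\rho(y*_tg)$ lies in the span of the operators
$$\rho(x*_tg),\quad\rho(x*_tg_j)\qquad(x\in\Sigma_g).$$
This is trivial if $y\in\Sigma_g$. Otherwise $yE_l\subset\Sigma_g$ for some $l$, and we apply $y$ to (\ref{repair}). Also, $\rho(y*_t1)$ is a linear combination of the $\rho(y*_tg)$ with $g\in\Gamma$. Consequently
$$\dim\op{span}\{\rho(y*_t1)\mid y\in\mathcal F\}\le|\Gamma|(n+1)\epsilon|\mathcal F|=\tfrac12|\mathcal F|.$$
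By Step 1, we can choose $t$ so that the elements $y*_t1$ $(y\in\mathcal F)$ of $U$ are distinct. Their images under $\rho$ are then linearly dependent.
\end{proof}

\begin{Prop}\label{oneline}
Assume that $\op{char}K\ne2$ or that $K$ is perfect. Then some root line acts nilpotently on $V$.
\end{Prop}

\begin{proof}
Let ${\bf C}$ be the center of ${\bf U}(\bar K)$, and put $C={\bf C}\cap U$. By Proposition \ref{meetU} and Lemma \ref{central}, $I$ contains a nonzero central element of $\Bbbk U$. Each element of its support has finitely many $U$-conjugates. As $U$ is dense in the connected group ${\bf U}$, such an element lies in $C$. Thus
$$I\cap\Bbbk C\ne0.$$
Over $\bar K$, choose a maximal torus and a Borel subgroup with ${\bf S}\subset{\bf T}\subset{\bf B}\subset{\bf P}$. Let $\gamma$ be the highest absolute root. Recall that a closed subgroup of ${\bf U}$ normalized by ${\bf T}$ is the product of the absolute root groups ${\bf U}_\beta$ that it contains \cite[14.4]{Bo}.

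\smallskip
\noindent{\bf Case 1}: {\it ${\bf G}$ is not split.}

We first note that the structure constant $N_{\alpha,\beta}$ is nonzero in $K$ whenever $\alpha,\beta,\alpha+\beta$ are absolute roots. This could fail only in type $G_2$, or in types $B_n$, $C_n$, $F_4$ in characteristic $2$. But all these groups are split under our hypotheses, by the classification in \cite{T2}. An isotropic group of type $G_2$ is always split. Over a perfect field of characteristic $2$, quadratic forms in at least three variables are isotropic and the Brauer group has no $2$-torsion, so the groups of types $B_n$ and $C_n$ are split. Finally, a nonsplit isotropic group of type $F_4$ would have an anisotropic kernel of type $B_3$.

Let ${\bf Y}\ne1$ be a closed subgroup of ${\bf C}$ normalized by ${\bf L}$, and let ${\bf U}_\beta\subset{\bf Y}$. If $\beta\ne\gamma$, choose a simple root $\alpha$ such that $\alpha+\beta$ is a root. Since $N_{\alpha,\beta}\ne0$ and ${\bf U}_\beta$ is central in ${\bf U}$, the root $\alpha$ belongs to ${\bf L}$. It follows that ${\bf U}_{\alpha+\beta}\subset{\bf Y}$. Repeating this, we find that ${\bf U}_\gamma\subset{\bf Y}$ and that $\beta$ agrees with $\gamma$ on ${\bf S}$. Hence $C=X$, and the intersection $X_0$ of all nonzero ${\bf L}$-stable subspaces of $X$ is nonzero.

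The element $a_1^\vee(t)$ acts on $X$ as $t^2$. By Lemma \ref{lines}, there are nonzero $v_1,\dots,v_n\in X$ with
$$\omega(Kv_1)\cdots\omega(Kv_n)\subset I.$$
Let $d=\dim X$. For $(l_1,\dots,l_d)$ in a nonempty open subset of ${\bf L}^d$ and for every $j$, the vectors $l_1v_j,\dots,l_dv_j$ span the ${\bf L}$-submodule generated by $v_j$. By density, there are $l_1,\dots,l_{nd}\in{\bf L}\cap G$ of which any $d$ have this property. Apply Lemma \ref{concat} with $Y_{ij}=Kl_iv_j$ and $D=X_0$. Condition (i) holds by conjugation. Condition (ii) holds because some value occurs at least $d$ times among $j_1,\dots,j_{nd}$. So $X_0$ acts nilpotently, and each of its lines is a root line.

\smallskip
\noindent{\bf Case 2}: {\it ${\bf G}$ is split.}

Let $\varepsilon_\alpha:K\to U_\alpha$ be the usual parametrizations. If ${\bf U}_\alpha\subset{\bf C}$, then its Lie algebra is fixed by ${\bf U}$, so $\alpha$ is dominant. Thus $\alpha$ is $\gamma$ or the highest short root $\delta$. If $C=U_\gamma$, then Lemma \ref{lines} finishes the proof.

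Suppose that $C=U_\gamma U_\delta$ with $\delta\ne\gamma$. Then $\beta=\gamma-\delta$ is a positive short root, and $N_{\beta,\delta}=0$ in $K$. So either $\gamma,\delta$ span a subsystem of type $B_2$ and $\op{char}K=2$, or the type is $G_2$ and $\op{char}K=3$.

Write a nonzero element of $I\cap\Bbbk C$ as $\sum_{i=0}^n\varepsilon_\gamma(s_i)f_i$, with distinct $s_i$ and nonzero $f_i\in\Bbbk U_\delta$. Take a root of the rank two subsystem orthogonal to $\delta$. Its coroot centralizes $U_\delta$, and has weight $\pm2$ on $U_\gamma$ in type $B_2$ and weight $\pm1$ in type $G_2$. In the first case $K$ is perfect, so in both cases conjugation gives $\sum_i\varepsilon_\gamma(ts_i)f_i\in I$ for all $t\in K^*$. By Lemma \ref{diff}, $\omega(U_\gamma)^nf_0\subset I$. Applying Lemma \ref{lines} to the ideal $\{f\in\Bbbk U_\delta\mid\omega(U_\gamma)^nf\subset I\}$, we get
\begin{equation}\label{two}
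\omega(U_\gamma)^m\omega(U_\delta)^m\subset I\qquad\text{for some }m.
\end{equation}

{\it Type $B_2$ in characteristic $2$.} The groups $U_\beta$ and $U_{-\beta}$ centralize $U_\delta$, so they preserve $V'=\omega(U_\delta)^mV$. By (\ref{two}), $U_\gamma$ acts nilpotently on $V'$. So do its conjugates under $\langle U_\beta,U_{-\beta}\rangle$, which include
$$U_{\delta-\beta}\quad\text{and}\quad\{\varepsilon_\gamma(s)\varepsilon_\delta(s)\varepsilon_{\delta-\beta}(s)\mid s\in K\}.$$
These three groups commute, and their product contains $U_\delta$. By (A1), $U_\delta$ acts nilpotently on $V'$, and hence on $V$.

{\it Type $G_2$ in characteristic $3$.} Let $\alpha_1$ and $\alpha_2$ be the long and short simple roots. Then $\beta=\alpha_1+\alpha_2$, $\delta=\alpha_1+2\alpha_2$ and $\gamma=2\alpha_1+3\alpha_2$. Let $Y$ be the product of the five positive root groups other than $U_{\alpha_2}$. Then $Y/U_\gamma\simeq K^4$, and $U_\beta U_\delta\simeq K^2$ is central in $Y$. The pairs $(\alpha_1,\beta)$ and $(\gamma,\beta)$ are $W$-conjugate to $(\gamma,\delta)$, since each consists of a long and a short root at angle $\pi/6$. By (\ref{two}) and (A1), the normal subgroups $Y_1=U_{\alpha_1}U_\gamma$ and $Y_2=U_\beta$ of $Y$ satisfy
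\begin{equation}\label{g2}
\omega(Y_1)^{m'}\omega(Y_2)^m\subset I\qquad\text{for some }m'.
\end{equation}
By the commutator relations, conjugation by $\varepsilon_{\alpha_2}(t)$ takes $Y_1$ to the preimage of the line $K(1,\pm t,\pm t^2,\pm t^3)$ of $K^4$. It takes $Y_2$ to the line $K(1,\pm2t)$ of $U_\beta U_\delta$. The signs do not depend on $t$. So any four of these conjugates of $Y_1$ generate $Y$, and any two of these conjugates of $Y_2$ generate $U_\beta U_\delta$. Lemma \ref{concat}, applied to the conjugates of (\ref{g2}) for five distinct values of $t$, shows that $U_\beta$ acts nilpotently.
\end{proof}

We pass from one root line to all of $U$ by producing a relation on a torus.

\begin{Prop}\label{allU}
If some root line acts nilpotently on $V$, then so does $U$.
\end{Prop}

\begin{proof}
Let $x(t)$ and $x^-(t)$ parametrize the root line and its opposite, and let $\mu$ be the coroot. A calculation in $SL_2$ gives
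\begin{equation}\label{torus}
\mu(t)=x(t)x^-(-t^{-1})x(t)\,w^{-1},\qquad w=x(1)x^-(-1)x(1).
\end{equation}
The two root lines are conjugate. Choose $N$ so that the $N$-th powers of their augmentation ideals kill $V$. Let $\Lambda$ be an additive subgroup of $K$ generated by $s_1,\dots,s_r$. Then $\rho(\Bbbk[x(\Lambda)])$ is spanned by the monomials of degree less than $N$ in the operators $\rho(x(s_i))-1$. So its dimension is at most $(r+1)^N$, and likewise for $x^-$. By (\ref{torus}), if $E\subset K^*$ and $E\cup E^{-1}\subset\Lambda$, then
$$\dim\op{span}\rho(\mu(E))\le(r+1)^{3N}.$$

We claim that $E$ and $\Lambda$ can be chosen with $|E|/(r+1)^{3N}$ arbitrarily large. If $\op{char}K=0$, take $E=\{1,\dots,M\}$ and $r=1$. If $K$ is algebraic over $\mathbb F_p$, take $E=\mathbb F_{p^r}^*$ for a large finite subfield. Otherwise $K$ contains a rational function field $\mathbb F_p(z)$. Fix $3N+1$ distinct monic irreducible polynomials $\pi_i\in\mathbb F_p[z]$, with product $\pi$, and take
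$$E=\Bigl\{\prod_i\pi_i^{n_i}\Bigm|0\le n_i<M\Bigr\},\qquad\Lambda=\{\pi^{-M}f\mid f\in\mathbb F_p[z],\ \deg f\le2M\deg\pi\}.$$
Then $|E|=M^{3N+1}$ and $r=2M\deg\pi+1$. This proves the claim.

Let $e>0$ be a common multiple of the nonzero integers $\langle a,\mu\rangle$, where $a$ runs over the relative roots. By the claim, there is a relation
$$\sum_{i=0}^nc_i\rho(\mu(t_i))=0$$
with $c_0\ne0$ and with the $t_i^e$ distinct. Let $a$ be a relative root with $d=\langle a,\mu\rangle\ne0$. For $u\in U_a$ and $v\in V/\omega(U_{2a})V$, apply this relation to $uv$. We obtain
$$\sum_i\bigl(\mu(t_i)u\mu(t_i)^{-1}\bigr)\cdot c_i\mu(t_i)v=0.$$
Use Lemma \ref{diff} with $Q=Y=U_a/U_{2a}$ and with $\phi_i$ the multiplication by $t_i^d$. As $v$ is arbitrary, it gives $\omega(U_a)^nV\subset\omega(U_{2a})V$. The same argument gives $\omega(U_{2a})^nV=0$ if $2a$ is a root. Hence $U_a$ acts nilpotently.

The relative root system is irreducible, so every root is $W$-conjugate to a root $a$ with $\langle a,\mu\rangle\ne0$. Thus all root groups act nilpotently. By (A1), so do the groups $U_{a_1}\cdots U_{a_i}$, and in particular $U$.
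\end{proof}

The following hypothesis is in force from now on, except in Corollary \ref{kaplansky}.

\begin{Cv}\label{assume}
If $\op{char}K=\op{char}\Bbbk=2$, then $K$ is perfect.
\end{Cv}

\begin{Thm}\label{main}
A $\Bbbk G$-module $V$ is dependent if and only if $U$ acts nilpotently on $V$. If $\op{char}\Bbbk\ne\op{char}K$, this happens if and only if $G$ acts trivially on $V$.
\end{Thm}

\begin{proof}
The ``if'' parts follow from Subsection 1.2. Let $V\ne0$ be dependent. If $\op{char}K\ne2$ or $K$ is perfect, then $U$ acts nilpotently by Propositions \ref{oneline} and \ref{allU}. If moreover the characteristics differ, then $\Bbbk\otimes_{\mathbb Z}X=0$, so $\omega(X)=\omega(X)^2$ by (A2). Hence $X$ acts trivially, and so does its normal closure $G$.

It remains to treat the case $\op{char}K=2\ne\op{char}\Bbbk$. Again it suffices to show that $X$ acts trivially. Choose $t\in K^*$ such that $h=\lambda(t)^2$ satisfies $a_1(h)\ne1$. By Lemma \ref{span} and (\ref{scale}), we can write
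$$1=\sum_ic_i\rho(u_im_iv_i),\qquad\rho(h)=\sum_ic_i\rho\bigl(u_i^{(t)}m_iv_i^{(1/t)}\bigr).$$
The elements $u_i,v_i,u_i^{(t)},v_i^{(1/t)}$ generate a finite $2$-subgroup of $U$. Let $e\in\Bbbk U$ be its averaging idempotent. Then $\rho(ehe)=\sum_ic_i\rho(em_ie)=\rho(e)$. Since $X$ commutes with $e$, for $x\in X$ we get
$$\rho(xe)=\rho(ehex)=\rho(hxh^{-1}\cdot ehe)=\rho(hxh^{-1}\cdot e).$$
The elements $x^{-1}hxh^{-1}$ exhaust $X$, so $\omega(X)e\subset I$. By Theorem \ref{PS}, the ideal $\{f\in\Bbbk U\mid\omega(X)f\subset I\}$ contains $1$. Thus $X$ acts trivially.
\end{proof}

\begin{Cor}\label{kaplansky}
Let $K$ be any infinite field and $\Bbbk$ any field. The augmentation ideal is the only nonzero proper ideal of $\Bbbk[G/Z]$ if and only if $\op{char}\Bbbk\ne\op{char}K$.
\end{Cor}

\begin{proof}
Suppose that the characteristics differ, and let $J\ne0$ be an ideal. The module $\Bbbk[G/Z]/J$ is dependent, so $J\supset\omega(G/Z)$ by Theorem \ref{main}. If the characteristics agree, then $\Bbbk\otimes_{\mathbb Z}\op{Lie}{\bf G}$ is a nontrivial $G/Z$-module on which $U$ acts nilpotently. Its annihilator is nonzero and does not contain $\omega(G/Z)$.
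\end{proof}

\section{Classification of Prime Ideals}

In this section ${\bf G}$ is split of rank $r$, so $G={\bf G}(K)$. Put $T={\bf S}(K)$ and $B=TU$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\varpi_1,\dots,\varpi_r$ the fundamental weights. We first describe the dependent modules by means of an explicit chain of ideals.

Let $\mathcal E$ be the direct sum of the Weyl modules over $K$ with highest weights $\varpi_i$. Let $Q$ be the additive group of $\op{End}_K\mathcal E$. The group $G$ acts on $Q$ by left multiplication, and hence on the group algebra $\Bbbk Q$. For $d\ge1$, define
$$\mathfrak J_d=\op{Ann}_{\Bbbk G}\bigl(\Bbbk Q/\omega(Q)^d\bigr).$$
Write $[g]$ for the basis element of $\Bbbk Q$ given by the action of $g$ on $\mathcal E$. Applying an element of $\mathfrak J_d$ to $[\op{id}_{\mathcal E}]$, we see that
\begin{equation}\label{Jd}
\sum_gc_gg\in\mathfrak J_d\quad\Longrightarrow\quad\sum_gc_g[g]\in\omega(Q)^d.
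\end{equation}

\begin{Lem}\label{PI}
For all $d,m\ge1$, the ideal $\mathfrak J_d^m$ contains a power of $\omega(U)$. The algebra $\Bbbk G/\mathfrak J_d^m$ satisfies a multilinear polynomial identity whose nonzero coefficients are $\pm1$.
\end{Lem}

\begin{proof}
By (A2), the module $\Bbbk Q/\omega(Q)^d$ has a filtration whose $d$ layers are quotients of the modules $(\Bbbk\otimes_{\mathbb Z}Q)^{\otimes j}$ with $j<d$. The group $U$ acts nilpotently on each of them, which gives the first assertion. The $j$-th of these modules is free of rank at most $e=(\dim_KQ)^d$ over the commutative ring $(\Bbbk\otimes_{\mathbb Z}K)^{\otimes j}$, and $G$ acts linearly over this ring. By the Amitsur--Levitzki theorem, every value on $\Bbbk G$ of the standard polynomial of degree $2e$ kills every layer. The product of $dm$ such polynomials in disjoint sets of variables is the required identity.
\end{proof}

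\begin{Thm}\label{poly}
A $\Bbbk G$-module is dependent if and only if it is killed by $\mathfrak J_d^m$ for some $d$ and $m$. In particular, $\Bbbk G$ acts on a dependent module through an algebra with a polynomial identity.
\end{Thm}

\begin{proof}
The ``if'' part follows from Lemma \ref{PI}. By Theorem \ref{main}, it remains to prove the following statement: if $\omega(U)^NV=0$ and $d\ge rN$, then a power of $\mathfrak J_d$ kills $V$. Note that the hypothesis on $V$ is equivalent to $\omega(U^-)^NV=0$.

\smallskip
\noindent{\it Claim}: {\it Suppose also that $V$ is generated by $V^U$, and that $\omega(U^-)V$ contains no nonzero submodule. Then $\mathfrak J_dV=0$.}

\noindent{\it Proof of the claim}: For $f\in\Bbbk G$, let $\varphi(f):V^U\to V/\omega(U^-)V$ be the map induced by $f$. Thus $\varphi(u^-gu)=\varphi(g)$ for $u^-\in U^-$ and $u\in U$.

Let $v_i\in\mathcal E$ be the highest weight vector of the $i$-th summand. For $q\in Q$, let $\Delta_i(q)$ be the coefficient of $v_i$ in $qv_i$, with respect to weight bases of the summands. The map $\Delta=(\Delta_1,\dots,\Delta_r):Q\to K^r$ is additive. An element $g\in G$ lies in $U^-TU$ exactly when all $\Delta_i(g)$ are nonzero, and $\Delta_i(u^-tu)=\varpi_i(t)$. So $\varphi(g)$ depends only on $\Delta(g)$ for $g\in U^-TU$.

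For $s=(s_1,\dots,s_r)\in K^r$, put
$$\sigma(s)=\prod_{i=1}^r\varepsilon_{\alpha_i}(s_i-1)\varepsilon_{-\alpha_i}(1).$$
For $j\ne i$, the $i$-th factor fixes $v_j$ and does not change the coefficient of $v_j$ in any vector. A calculation in $SL_2$ therefore gives $\Delta(\sigma(s))=s$. Hence
\begin{equation}\label{factor}
\varphi(g)=\varphi(\sigma(\Delta(g)))\qquad(g\in U^-TU).
\end{equation}
Extend $\varphi\circ\sigma$ linearly to the group algebra $\Bbbk[K^r]=\Bbbk[K]^{\otimes r}$. It vanishes on every pure tensor with a factor in $\omega(K)^N$, because $\omega(U_{\alpha_i})^NV=0$. So it vanishes on $\omega(K^r)^d$. By (\ref{Jd}) and (\ref{factor}), we get $\varphi(f)=0$ for every $f\in\mathfrak J_d$ supported on $U^-TU$.

Now let $f\in\mathfrak J_d$ be arbitrary. The condition $x\op{supp}(f)\subset U^-TU$ on $x\in G$ is nonempty and Zariski open. By Lemma \ref{span}, the identity of $V$ is a linear combination of operators given by such $x$. Since $\varphi(xf)=0$ for each of them, $\varphi(f)=0$. Therefore the submodule $\mathfrak J_dV=\mathfrak J_dV^U$ lies in $\omega(U^-)V$, and so it is zero. The claim is proved.

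\smallskip
We finish by induction on $N$, the case $N=0$ being trivial. Let $V'$ be the submodule generated by $V^U$, and let $V''$ be the largest submodule contained in $\omega(U^-)V'$. Then $\omega(U)^{N-1}$ kills $V/V'$, and $\omega(U^-)^{N-1}$ kills $V''$. So powers of $\mathfrak J_d$ kill these two modules. The claim applies to $V'/V''$, and the result follows.
\end{proof}

For the rest of the paper, $\Bbbk$ is algebraically closed. For a character $\chi:Z\to\Bbbk^*$, let $\mathfrak m_\chi$ be the ideal of $\Bbbk G$ generated by the elements $z-\chi(z)$. Any transversal of $Z$ in $G$ gives a basis of $\Bbbk G/\mathfrak m_\chi$. So a module with central character $\chi$ is independent exactly when its annihilator is $\mathfrak m_\chi$.

\begin{Lem}\label{exist}
Each $\mathfrak m_\chi$ is the annihilator of an irreducible module with a $B$-stable line.
\end{Lem}

\begin{proof}
We first find a nontrivial character $\theta$ of $T$ extending $\chi$. Since $\Bbbk^*$ is divisible, characters extend from subgroups of $T$. So $\theta$ exists unless $\chi=1$ and $T/Z$ is an $\ell$-group, where $\ell=\op{char}\Bbbk>0$. In that case $K$ is an infinite algebraic extension of some $\mathbb F_p$, and only finitely many primes divide the orders of elements of $K^*$. This contradicts Zsigmondy's theorem, by which $p^n-1$ has a prime divisor greater than $n$ for all $n>6$.

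Choose a simple root $\alpha$ with $\theta\circ\alpha^\vee\ne1$, and put $\theta'=\theta\circ s_\alpha$. This character also extends $\chi$. Let $V$ and $V'$ be irreducible quotients of the cyclic modules $\Bbbk G\otimes_{\Bbbk B}\theta$ and $\Bbbk G\otimes_{\Bbbk B}\theta'$. We suppose that both are dependent and derive a contradiction.

Call a function $K\to\Bbbk$ \emph{polynomial} if all its $n$-fold differences vanish for some $n$. Products of polynomial functions are polynomial. A polynomial function with finite support is zero, since a nonzero function with finite support has a nonzero difference with finite support.

Let $v\in V$ be the image of the canonical generator. By Lemma \ref{span}, $V=\Bbbk U^-v$, and by Theorem \ref{main}, $\omega(U^-)V\ne V$. So there is a $U^-$-invariant linear form $\psi$ on $V$ with $\psi(v)=1$. The function
$$\eta(s)=\psi\bigl(\varepsilon_\alpha(s-1)\varepsilon_{-\alpha}(1)v\bigr)$$
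is polynomial by Theorem \ref{main}, and equals $\theta(\alpha^\vee(s))$ for $s\ne0$. In the same way, $V'$ gives a polynomial function $\eta'$ equal to $\theta(\alpha^\vee(s))^{-1}$ for $s\ne0$. The function $\eta\eta'-1$ vanishes on $K^*$, hence everywhere, and so $\eta(0)\ne0$. For $t\in K^*$, the function $s\mapsto\eta(ts)-\eta(t)\eta(s)$ also vanishes on $K^*$, hence at $0$. This gives $\eta(t)=1$, contrary to the choice of $\alpha$.
\end{proof}

We recall two theorems on algebras with a polynomial identity (cf. \cite{Ro}). By Posner's theorem, a prime such algebra becomes finite-dimensional central simple after its nonzero central elements are inverted. By Kaplansky's theorem, a primitive such algebra is already simple and finite-dimensional over its center.

\begin{Thm}\label{primes}
Let ${\bf G}$ be split and $\Bbbk$ algebraically closed. The prime ideals of $\Bbbk G$ are exactly

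\noindent$(\op{i})$ the ideals $\mathfrak m_\chi$, where $\chi$ is a character of $Z$;

\noindent$(\op{ii})$ the annihilators in $\Bbbk G$ of the irreducible twisted tensor products $L(\nu_1)^{\sigma_1}\otimes\cdots\otimes L(\nu_l)^{\sigma_l}$ over algebraically closed extensions $\mathbb E$ of $\Bbbk$.

\noindent An irreducible $\Bbbk G$-module either has annihilator $\mathfrak m_\chi$ for some $\chi$, or is finite-dimensional over the center of its endomorphism ring. In the second case it is finite-dimensional over $\Bbbk$, provided that $K$ is algebraic over its prime field or $|\Bbbk|>|K|$.
\end{Thm}

\begin{proof}
The ideals in (i) are prime by Lemma \ref{exist}. Those in (ii) are prime because the image of $\Bbbk G$ spans a full matrix algebra over $\mathbb E$.

Let $P$ be a prime ideal and $A=\Bbbk G/P$. The image of $\Bbbk Z$ in $A$ is a finite-dimensional domain, so $P\supset\mathfrak m_\chi$ for some $\chi$. Suppose that $P\ne\mathfrak m_\chi$. Then the module $A$ is dependent, and $A$ satisfies a polynomial identity by Theorem \ref{poly}. Let $\mathbb E$ be an algebraic closure of the fraction field of the center of $A$. By Posner's theorem, $A$ embeds in some $M_n(\mathbb E)$ and spans it. Thus $P$ is the annihilator of the irreducible $\mathbb EG$-module $\mathbb E^n$, and Theorem \ref{BT} shows that $P$ is as in (ii).

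Suppose in addition that $P$ is the annihilator of an irreducible module $V$. By Kaplansky's theorem, $A$ is simple and finite-dimensional over its center $\mathbb E_0$. So $V$ is finite-dimensional over $\mathbb E_0$, which is the center of $\op{End}_{\Bbbk G}V$. If $|\Bbbk|>|K|$, then $\dim_\Bbbk\mathbb E_0<|\Bbbk|$, which forces $\mathbb E_0=\Bbbk$. If $K$ is algebraic over its prime field, then every $\sigma_i$ has image in $\Bbbk$. In that case all modules in (ii) are defined over $\Bbbk$, so $\dim_\Bbbk A<\infty$.
\end{proof}

\section{Irreducible Modules of Groups over $\bar{\mathbb F}_p$}

We now take $K=\bar{\mathbb F}_p$ and return to arbitrary reductive groups. Assumption \ref{assume} holds, since $K$ is perfect. The groups involved are locally finite, so every element of their group algebras is algebraic over $\Bbbk$. It follows that every irreducible module has endomorphism ring $\Bbbk$.

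\begin{Thm}\label{duflo}
Let $H$ be a connected reductive group over $\bar{\mathbb F}_p$, and let $\Bbbk$ be an algebraically closed field of any characteristic. Then every prime ideal of $\Bbbk H$ is the annihilator of an irreducible module with a Borel-stable line.
\end{Thm}

\begin{proof}
The group $H$ is a quotient of a product of a torus and of simply connected almost simple groups, and we may replace $H$ by this product. For a torus, every prime quotient of the group algebra is $\Bbbk$. For an almost simple factor, the result follows from Lemma \ref{exist} and Theorem \ref{primes}, since the twisted tensor products are defined over $\Bbbk$ and have a $B$-stable line.

It remains to pass from groups $H_1,H_2$ to $H_1\times H_2$, which is done by a standard argument. Let $P$ be a prime ideal of $\Bbbk H_1\otimes\Bbbk H_2$. Each $P_i=P\cap\Bbbk H_i$ is prime, so it is the annihilator of an irreducible module $V_i$ with a Borel-stable line. Put $A_i=\Bbbk H_i/P_i$. Then $V_1\otimes V_2$ is a faithful irreducible module for $A_1\otimes A_2$. So it suffices to show that the image $\bar P$ of $P$ in $A_1\otimes A_2$ is zero.

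Otherwise, choose $0\ne\sum_{i=1}^nb_i\otimes b_i'\in\bar P$ with $n$ minimal. For $x\in A_1$, the element $\sum_{i\ge2}(b_1xb_i-b_ixb_1)\otimes b'_i$ lies in $\bar P$. By minimality, $b_1xb_i=b_ixb_1$ for all $i$. Choose $v\in V_1$ with $b_1v\ne0$. If $b_iv\notin\Bbbk b_1v$, the density theorem gives $x$ with $xb_1v=0$ and $xb_iv=v$, and then $b_1v=0$. So $b_iv=cb_1v$ for some $c\in\Bbbk$. Then $(b_i-cb_1)xb_1v=0$ for all $x$, whence $b_i=cb_1$. Thus $n=1$. Since $\bar P$ is prime, it contains $b_1\otimes1$ or $1\otimes b_1'$, contrary to the definition of the $P_i$.
\end{proof}

Now let $\Bbbk=K=\bar{\mathbb F}_p$, and let $G$ be simply connected and almost simple. By \cite[Section 3]{C}, the irreducible modules with a $B$-stable line are the pairwise non-isomorphic modules $\mathbb L(\theta)$, and \cite[Section 4]{C} determines which of them are finite-dimensional. Theorems \ref{primes} and \ref{duflo} give the following.

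\begin{Cor}\label{fibers}
Every infinite-dimensional irreducible $\Bbbk G$-module with central character $\chi$ has annihilator $\mathfrak m_\chi$. The map $\theta\mapsto\op{Ann}\mathbb L(\theta)$ is onto the set of primitive ideals. Two distinct characters have the same image if and only if they agree on $Z$ and both modules are infinite-dimensional.
\end{Cor}

Our next aim is to show that no such parametrization exists for the modules themselves. The reason is that finite subgroups cannot tell them apart.

\begin{Prop}\label{universal}
Let $V$ be an infinite-dimensional irreducible $\Bbbk G$-module with central character $\chi$. Let $H$ be a finite subgroup of $G$ containing $Z$. Then every finite-dimensional $\Bbbk H$-module on which $Z$ acts by $\chi$ embeds in $V$.
\end{Prop}

\begin{proof}
Choose a large finite subgroup $H'={\bf G}(\mathbb F_q)$ containing $H$. Let $R$ and $R'$ be the quotients of $\Bbbk H$ and $\Bbbk H'$ by the relations $z=\chi(z)$. Since $p\nmid|Z|$, they are direct factors of these group algebras, and so they are self-injective. Write $R'=\bigoplus_jP_j^{d_j}$, where the $P_j$ are the distinct indecomposable projective modules. By Corollary \ref{fibers}, $V$ is faithful over $R'$, so $R'$ embeds in a finite power of $V$. As $P_j$ has simple socle, it embeds in $V$.

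By Steinberg's theorem \cite[\S13]{St}, there are at most $q^r$ indices $j$. Since $\sum_jd_j^2\le|H'|$, we get $\sum_jd_j\le(q^r|H'|)^{1/2}$. On the other hand, $R'$ is free of rank $|H':H|$ over $R$. Let $P$ be an indecomposable projective $R$-module. Then the restriction of some $P_j$ contains at least $|H':H|/\sum_jd_j$ copies of $P$, and this number tends to infinity with $q$. So $P^c$ embeds in $V$ for every $c$. Distinct modules $P$ have non-isomorphic simple socles, and hence $R^c$ embeds in $V$ for every $c$. Finally, every finite-dimensional $R$-module embeds in some $R^c$.
\end{proof}

Fix a $\Bbbk$-vector space $\mathcal V$ of countably infinite dimension, regarded as a countable discrete set. Let $\op{Irr}_\chi$ be the set of irreducible representations of $G$ on $\mathcal V$ with central character $\chi$. It is a $G_\delta$ subset of $\mathcal V^{G\times\mathcal V}$, hence a Polish space, and it is nonempty by Lemma \ref{exist}. The isomorphism classes are the orbits of $GL(\mathcal V)$. The following result is modeled on Glimm's theorem \cite{Gl} for $C^*$-algebras that are not of type I.

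\begin{Thm}\label{wild}
$(\op{i})$ For every infinite subgroup $M$ of $G$, the representations with an $M$-stable line form a meager subset of $\op{Irr}_\chi$.

\noindent$(\op{ii})$ Every isomorphism class in $\op{Irr}_\chi$ is dense and meager.

\noindent$(\op{iii})$ Every Borel measurable map $\op{Irr}_\chi\to\mathbb R$ that is constant on isomorphism classes is constant on a comeager set. In particular, it does not separate the classes.
\end{Thm}

\begin{proof}
A basic neighborhood $\mathcal O$ of $\pi$ consists of the representations that agree with $\pi$ on $H\times\mathcal W$. Here $H\supset Z$ is a finite subgroup and $\mathcal W$ is a finite-dimensional $\pi(H)$-stable subspace. For any $\pi'\in\op{Irr}_\chi$, Proposition \ref{universal} gives an $H$-embedding of $\mathcal W$ in $(\mathcal V,\pi')$. Extending it to a linear automorphism of $\mathcal V$, we find a conjugate of $\pi'$ in $\mathcal O$. So every class is dense.

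(i) For $v\ne0$, the set of representations for which $\Bbbk v$ is $M$-stable is closed. We show that it does not contain $\mathcal O$. We may assume that $v\in\mathcal W$. Choose $g\in M\setminus H$, and repeat the previous argument with an embedding of $\op{Ind}_H^{\langle H,g\rangle}\mathcal W$. This gives a point of $\mathcal O$ for which $gv\notin\mathcal W$. As $\mathcal V$ is countable, (i) follows.

(ii) By Lemma \ref{exist} and (i) with $M=B$, there are at least two classes. Fix $\pi$, and let $\mathfrak a\subset\Bbbk G$ be the left ideal annihilating some nonzero vector under $\pi$. The class of $\pi$ is the union of the countably many closed sets $\{\pi'\mid\pi'(\mathfrak a)v=0\}$ with $v\ne0$. Each of them misses a dense class, and so is nowhere dense.

(iii) By the topological zero-one law \cite[8.46]{Ke}, if a group of homeomorphisms of a Polish space has a dense orbit, then every invariant Borel set is meager or comeager. Apply this to the preimages of the rational intervals, and use (ii).
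\end{proof}

We close with a consequence for finite groups. It is uniform in both characteristics.

\begin{Cor}\label{finite}
Let ${\bf G}$ be a simply connected almost simple Chevalley group scheme, and let $n\ge1$. There is a constant $c=c({\bf G},n)$ with the following property. Let $q$ be any prime power, $\Bbbk$ any algebraically closed field, and $V$ an irreducible $\Bbbk{\bf G}(\mathbb F_q)$-module with $\dim V>c$. Then any $n$ elements of ${\bf G}(\mathbb F_q)$ in distinct cosets of the center act on $V$ as linearly independent operators.
\end{Cor}

\begin{proof}
Suppose that there are counterexamples $(q_i,\Bbbk_i,V_i)$ with $\dim V_i\to\infty$. Then $q_i\to\infty$. Let $K$, $\Bbbk$ and $V$ be the ultraproducts of the $\mathbb F_{q_i}$, $\Bbbk_i$ and $V_i$ along a nonprincipal ultrafilter. The field $K$ is infinite and perfect, and ${\bf G}(K)$ is the ultraproduct of the groups ${\bf G}(\mathbb F_{q_i})$. Since $n$ is fixed, $V$ is a dependent $\Bbbk{\bf G}(K)$-module.

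By Theorem \ref{poly} and Lemma \ref{PI}, the operators of ${\bf G}(K)$ on $V$ satisfy a multilinear identity of some degree $D$, with nonzero coefficients $\pm1$. By \L o\'s's theorem, the operators of ${\bf G}(\mathbb F_{q_i})$ on $V_i$ satisfy it for infinitely many $i$. These operators span $\op{End}V_i$, which satisfies no identity of degree less than $2\dim V_i$. So $\dim V_i\le D/2$ for infinitely many $i$, a contradiction.
\end{proof}

\end{document}
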